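\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\T{\mathbb T}\def\F{\mathscr F}\def\G{\mathscr G}\def\EE{\mathscr E}
\def\D{\mathscr D}\def\d{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}
\def\vv{\varepsilon}\def\ff{\frac}\def\cost{{\bf c}}
\allowdisplaybreaks

\title{\bf Two-Sided Wasserstein Estimates for Empirical Measures of Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<\infty$, the mean $p$-Wasserstein cost between the empirical measure of a stationary Markov process and its invariant measure is characterized up to a constant factor, at every time. It is comparable with the best bound obtained by regularizing with a deterministic Markov kernel and then applying Ledoux's inequality. The only hypothesis concerns the invariant measure, and under nonnegative Bakry--\'Emery curvature the constant depends on $p$ alone. It follows that the order of the quadratic cost is determined by the covariance of the process, and is monotone in the Dirichlet form. The results cover stochastic Hamiltonian systems, spherical velocity Langevin processes, Wright--Fisher type diffusions, stable like processes, and their subordinations.
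\end{abstract}

\section{Introduction}

This paper determines the order of $\E[\W_p(\mu_t,\mu)^p]$, where $\mu_t$ is the empirical measure of an arbitrary stationary Markov process with a given invariant probability measure $\mu$. Neither reversibility, nor a spectral gap, nor a heat kernel is required.

\subsection{Problem in the existing theory}

A standard way to estimate $\W_p(\mu_t,\mu)$, going back to \cite{AST} for independent samples, is to regularize $\mu_t$ by a heat semigroup $\hat P_r$ and to use the inequality of Ledoux \cite{L},
\begin{equation}\label{Led}\W_p(\nu,\mu)\le p\,\|\nu-\mu\|_{-1,p},\end{equation}
where $\|\cdot\|_{-1,p}$ is the negative Sobolev norm. This gives
\begin{equation}\label{old}
\E[\W_p(\mu_t,\mu)^p]\le c\inf_{r>0}\big\{\cost_p(\hat P_r)+\E\|\mu_t\hat P_r-\mu\|_{-1,p}^p\big\},
\end{equation}
where $\cost_p(\hat P_r)$ is the transport cost of the regularization.

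For elliptic diffusions on compact manifolds and their subordinations this approach leads to sharp rates, and in low dimensions to exact limits, see \cite{WZ,WW,TWZ}. See \cite{AKT,AST,AGGT} for the planar matching problem. Wang \cite{W} observed that $\hat P_r$ may be chosen independently of the process. He obtained upper bounds for general ergodic Markov processes, including degenerate ones. Further upper bounds, under mixing or contraction conditions, are given in \cite{SWWZ,PP}.

These general estimates do not tell how fast a given process converges. The bounds in \cite{W} may lose a power of $t$, and already for Brownian motion in dimension four they lose a power of $\log t$, see \cite[Remark 6.1]{W}. The sharp lower bounds mentioned above use independence or precise heat kernel estimates. Two questions thus remain.
\begin{enumerate}
\item[(Q1)] Can regularization followed by \eqref{Led} give the true rate for every Markov process?
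\item[(Q2)] If one process has a larger Dirichlet form than another, it has smaller variance on each test function, up to a constant. Does it also converge at least as fast in Wasserstein distance?
\end{enumerate}
We answer (Q1) positively for $1<p<\infty$, and (Q2) positively for $p=2$, under a condition on $\mu$ only. All results are up to constant factors; exact limits are not considered.

\subsection{New idea of this work}

Estimate \eqref{old} is not sharp in general (Remark 5.1). We show that it becomes sharp once $\hat P_r$ is replaced by an arbitrary Markov kernel:
\begin{equation}\label{new}
\E[\W_p(\mu_t,\mu)^p]\asymp\inf_{K}\big\{\cost_p(K)+\E\|\mu_tK-\mu\|_{-1,p}^p\big\}.
\end{equation}
On a compact manifold it is enough to let the time $r$ in \eqref{old} depend on the position.

The kernel we use is the expectation of the random optimal coupling of $\mu_t$ and $\mu$. To estimate $\mu_tK-\mu$ we test it against a random function. An $L^q$-bounded projection, which is a Markov version of H\'ajek's projection \cite{H}, splits the test function at every time into a part depending on the past and a part depending on the future. The future part would have mean zero against a coupling that does not anticipate, but the optimal coupling depends on the whole path. We therefore compare the optimal coupling with a greedy one, which is allowed to use a fixed multiple of $\mu$ as its target. The past part is treated by running the greedy procedure backwards in time.

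That the greedy algorithm is competitive when given extra capacity is known from online optimization with linear cost, see \cite{KP,AAP}. Lusin--Lipschitz approximation of test functions has been used for lower bounds in matching problems since \cite{AKT,AST}.

\subsection{Organization of the paper}

Section 2 states and proves \eqref{new} (Theorem \ref{T1}) and its version for doubling spaces (Theorem \ref{T2}). Section 3 derives the comparison theorems. Section 4 verifies the assumptions and treats the models of \cite{W}. Section 5 gives explicit rates on the torus, together with examples showing that the hypotheses cannot be dropped.

\section{Framework and main results}

Fix $p\in(1,\infty)$ and $q:=p/(p-1)$. Let $(M,\rho)$ be a complete separable metric space, and $\mathscr P(M)$ the set of probability measures on it. Let $\mu\in\mathscr P(M)$ have full support and finite $p$-th moment. As usual, $\W_p(\nu_1,\nu_2)^p$ is the infimum of $\int\rho^p\,\d\pi$ over all couplings $\pi$ of $\nu_1$ and $\nu_2$.

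\subsection{Stationary Markov process}

Let $X$ be a stationary Markov process on $M$ with marginal law $\mu$. Time is either discrete or continuous, and in the latter case the paths are right continuous. The empirical measures are
$$\mu_t:=\ff1t\sum_{k=1}^t\delta_{X_k},\quad t\in\mathbb N,\qquad\text{or}\qquad
\mu_t:=\ff1t\int_0^t\delta_{X_s}\,\d s,\quad t>0.$$
The subordination $X^B$ of a continuous time process by a Bernstein function $B$ with $B(0)=0$ is again of this type. Its empirical measure is denoted by $\mu_t^B$.

\subsection{Reference gradient}

Let $C_{b,L}$ be the space of bounded Lipschitz functions on $M$. Let $\Gamma:C_{b,L}\times C_{b,L}\to L^\infty(\mu)$ be a nonnegative definite symmetric bilinear map such that
$$|\nn f|(x):=\sqrt{\Gamma(f,f)(x)}\le{\rm lip}f(x):=\limsup_{y\to x}\ff{|f(y)-f(x)|}{\rho(x,y)}\quad\text{for $\mu$-a.e. }x.$$
On a Riemannian manifold we take $\Gamma(f,h)=\langle\nn f,\nn h\rangle$. No relation between $\Gamma$ and $X$ is assumed. For $\nu\in\mathscr P(M)$ set
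$$\|\nu-\mu\|_{-1,p}:=\sup\big\{\nu(f)-\mu(f):\ f\in C_{b,L},\ \mu(|\nn f|^q)\le1\big\}\in[0,\infty].$$
This is a supremum of continuous functions on the separable metrizable space $\mathscr P(M)$. Hence there are $f_1=0,f_2,\dots\in C_{b,L}$ with $\mu(|\nn f_i|^q)\le1$ such that
\begin{equation}\label{cnt}\|\nu-\mu\|_{-1,p}=\sup_{i\ge1}(\nu-\mu)(f_i),\qquad\nu\in\mathscr P(M).\end{equation}

A Borel function $g:M\to[0,\infty]$ is called a \emph{Haj\l asz gradient} of $f$ if
$$|f(x)-f(y)|\le\rho(x,y)\big(g(x)+g(y)\big),\qquad x\ne y.$$
Our assumption is the following Lusin--Lipschitz property.
\begin{enumerate}
\item[$(A_1)$] \emph{There is a constant $\kappa\ge1$ such that every $f\in C_{b,L}$ has a Haj\l asz gradient $g$ with $\|g\|_{L^q(\mu)}\le\kappa\|\nn f\|_{L^q(\mu)}$.}
\end{enumerate}
By Proposition \ref{P} below, $(A_1)$ holds on compact manifolds. It holds with $\kappa$ depending only on $p$ under nonnegative Bakry--\'Emery curvature. For $p=2$, a lower curvature bound and a Poincar\'e inequality suffice.

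\subsection{Main results}

For a Markov kernel $K$ on $M$, write $\nu K:=\int K(x,\cdot)\nu(\d x)$ and
$$\cost_p(K):=\int_M\mu(\d x)\int_M\rho(x,y)^pK(x,\d y).$$
For a random probability measure $\nu$ with $\E\nu=\mu$, define
\begin{equation}\label{Xi}\Xi_p(\nu):=\inf_{K:\ \mu K=\mu}\big\{\cost_p(K)+\E\|\nu K-\mu\|_{-1,p}^p\big\},\end{equation}
where the kernels $K$ are deterministic.

\begin{thm}\label{T1}
Assume $(A_1)$. There is a constant $c$, depending only on $p$ and $\kappa$, such that for every stationary Markov process with marginal law $\mu$ and every $t>0$,
$$c^{-1}\,\Xi_p(\mu_t)\le\E[\W_p(\mu_t,\mu)^p]\le c\,\Xi_p(\mu_t).$$
\end{thm}

On doubling spaces, the infimum over kernels reduces to an infimum over scalar functions.

\begin{thm}\label{T2}
Assume $(A_1)$. Let $(R_r)_{r>0}$ be a measurable family of Markov kernels, and suppose that for some constant $k\ge1$ and all $x\in M$, $r>0$,
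\begin{equation}\label{dbl}
\mu(B(x,2r))\le k\mu(B(x,r)),\qquad R_r(x,\d z)\le\ff{k\,\e^{-\rho(x,z)/(kr)}}{\mu(B(x,r))}\,\mu(\d z).
\end{equation}
For measurable $r:M\to(0,\infty)$ put $R_{r(\cdot)}(x,\d z):=R_{r(x)}(x,\d z)$. Then for every stationary Markov process with marginal law $\mu$ and every $t>0$,
$$\E[\W_p(\mu_t,\mu)^p]\asymp\inf_{r(\cdot)}\big\{\mu(r^p)+\E\|\mu_tR_{r(\cdot)}-\mu\|_{-1,p}^p\big\},$$
with constants depending only on $p,\kappa$ and $k$.
\end{thm}

\paragraph{Remark 2.1.} (1) The upper bounds hold for every random measure with mean $\mu$. The content of the theorems lies in the lower bounds, which fail without the Markov property, see Remark 5.1.

(2) For $p=2$ the norm is Hilbertian. So \eqref{Xi} is a convex quadratic minimization problem, in which the process enters only through the variances $\E|\mu_t(f)-\mu(f)|^2$.

(3) A position dependent regularization time was used in \cite{LZ} to obtain upper bounds for Gaussian samples.

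\paragraph{Example 2.1.} Let $M$ be a closed connected Riemannian manifold and $\mu(\d x)=\e^{-V(x)}\d x$ with $V$ smooth. Let $(\lambda_i,\phi_i)_{i\ge1}$ be the nonzero eigenvalues and orthonormal eigenfunctions of $-\hat L$, where $\hat L:=\Delta-\nn V\cdot\nn$. Then, uniformly in $t$ and in the stationary Markov process,
$$\E[\W_2(\mu_t,\mu)^2]\asymp\inf_{r:M\to(0,\infty)}\Big\{\mu(r)+\sum_{i\ge1}\ff1{\lambda_i}\E\big[\mu_t(\e^{-\lambda_ir}\phi_i)^2\big]\Big\}.$$

\begin{proof}
Let $\hat P_s=\e^{s\hat L}$. By the Gaussian upper bound for the heat kernel, $R_r:=\hat P_{r^2}$ satisfies \eqref{dbl}. Moreover, $\|\nu-\mu\|_{-1,2}^2=\sum_i\lambda_i^{-1}\nu(\phi_i)^2$. Apply Theorem \ref{T2}.
\end{proof}

\subsection{Three lemmas}

The first lemma is due to Ledoux \cite{L}. We recall the proof to cover the present setting.

\begin{lem}\label{L1}
Inequality \eqref{Led} holds for all $\nu\in\mathscr P(M)$. Consequently, for any random probability measure $\nu$ with $\E\nu=\mu$ and any Markov kernel $K$,
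\begin{equation}\label{up}\E[\W_p(\nu,\mu)^p]\le2^{p-1}\big\{\cost_p(K)+p^p\,\E\|\nu K-\mu\|_{-1,p}^p\big\}.\end{equation}
\end{lem}

\begin{proof}
Let $N:=\|\nu-\mu\|_{-1,p}<\infty$. For $f\in C_{b,L}$, let $Q_sf(x):=\inf_y\{f(y)+\rho(x,y)^p/(ps^{p-1})\}$. This function is bounded and Lipschitz in $(s,x)$. For each $x$, it satisfies $\partial_sQ_sf\le-\ff1q({\rm lip}\,Q_sf)^q$ for a.e. $s$, see \cite[Section 3]{AGS}. With $\theta(s):=1-(1-s)^p$ and $a_s:=\|\nn Q_sf\|_{L^q(\mu)}$, Young's inequality gives
\begin{align*}
\nu(Q_1f)-\mu(f)&=\int_0^1\Big\{\theta'\,(\nu-\mu)(Q_sf)+\big(\theta\nu+(1-\theta)\mu\big)(\partial_sQ_sf)\Big\}\d s\\
&\le\int_0^1\Big\{\theta'Na_s-\ff{1-\theta}qa_s^q\Big\}\d s\le\int_0^1\ff{(\theta'N)^p}{p(1-\theta)^{p-1}}\,\d s=\ff{(pN)^p}p.
\end{align*}
Kantorovich duality now yields \eqref{Led}. Since $\E[\W_p(\nu,\nu K)^p]\le\cost_p(K)$, \eqref{up} follows from the triangle inequality.
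\end{proof}

The second lemma provides a transport plan that does not look into the future.

\begin{lem}\label{L2}
For $x_1,\dots,x_n\in M$ there are $\sigma_1,\dots,\sigma_n\in\mathscr P(M)$, with $\sigma_k$ a measurable function of $(x_1,\dots,x_k)$, such that
$$\ff1n\sum_{k=1}^n\sigma_k\le4^p\mu,\qquad
\ff1n\sum_{k=1}^n\sigma_k\big(\rho(x_k,\cdot)^p\big)\le2^p\,\W_p\Big(\ff1n\sum_{k=1}^n\delta_{x_k},\mu\Big)^p.$$
\end{lem}

\begin{proof}
Let $m_0:=4^p\mu$. Suppose $m_{k-1}$ has been defined, with mass at least $4^p-1>1$. Let $r_k<\infty$ be the smallest $r\ge0$ with $m_{k-1}(\rho(x_k,\cdot)\le r)\ge1/n$. Put
$$\sigma_k:=n\big(1_{\{\rho(x_k,\cdot)<r_k\}}+\theta_k1_{\{\rho(x_k,\cdot)=r_k\}}\big)m_{k-1},\qquad m_k:=m_{k-1}-\ff{\sigma_k}n\ge0,$$
where $\theta_k$ is the smallest number in $[0,1]$ for which $\sigma_k$ has mass one. The measurability and the first inequality are clear.

Let $D(y):=\rho(y,{\rm supp}\,m_n)$, which is finite and $1$-Lipschitz. Since $m_n$ vanishes on the open ball $B(x_k,r_k)$, we have $r_k\le D(x_k)$. Hence $D\le2D(x_k)$ holds $\sigma_k$-a.e. Put $a^p:=\ff1n\sum_kD(x_k)^p$. As $m_n(D^p)=0$,
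$$4^p\mu(D^p)=\ff1n\sum_{k=1}^n\sigma_k(D^p)\le2^pa^p.$$
Write $W$ for the Wasserstein distance in the statement. Since $D$ is $1$-Lipschitz,
$$a\le\mu(D^p)^{1/p}+W\le a/2+W.$$
Therefore $\ff1n\sum_kr_k^p\le a^p\le2^pW^p$, which gives the second inequality.
\end{proof}

Let now $X_1,\dots,X_n$ be a Markov chain, and put
$$\F_k:=\sigma(X_1,\dots,X_k),\qquad\G_k:=\sigma(X_k,\dots,X_n).$$
For a bounded $\F_n$-measurable random variable $\xi$ with values in $\R^N$, define
$$\Pi\xi:=\E[\xi|X_1]+\sum_{j=2}^n\big(\E[\xi|X_{j-1},X_j]-\E[\xi|X_{j-1}]\big).$$

\begin{lem}\label{L3}
For $1\le k\le n$,
\begin{equation}\label{split}
\E[\Pi\xi|X_k]=\E[\xi|X_k],\qquad\Pi\xi+\E[\Pi\xi|X_k]=\E[\Pi\xi|\F_k]+\E[\Pi\xi|\G_k].
\end{equation}
Moreover, $\E|\Pi\xi|^q\le c_q\E|\xi|^q$ for every Euclidean seminorm $|\cdot|$ on $\R^N$, where $c_q$ depends only on $q$.
\end{lem}

\begin{proof}
By telescoping, $\Pi\xi=\E[\xi|X_k]+\xi_k^-+\xi_k^+$, where
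$$\xi_k^-:=\sum_{j=2}^k\big(\E[\xi|X_{j-1},X_j]-\E[\xi|X_j]\big),\quad
\xi_k^+:=\sum_{j=k+1}^n\big(\E[\xi|X_{j-1},X_j]-\E[\xi|X_{j-1}]\big).$$
Here $\xi_k^-$ is $\F_k$-measurable and $\xi_k^+$ is $\G_k$-measurable. By the Markov property, the $j$-th term of $\xi_k^+$ has mean zero given $\F_{j-1}$, and the $j$-th term of $\xi_k^-$ has mean zero given $\G_j$. Thus $\E[\xi_k^+|\F_k]=\E[\xi_k^-|\G_k]=0$, which proves \eqref{split}.

For the last assertion, first let $\xi$ be real valued, and put $d_j:=\E[\xi|\F_j]-\E[\xi|\F_{j-1}]$. The Markov property at times $j$ and $j-1$ gives
$$\E[d_j|\G_{j-1}]=\E[\xi|X_{j-1},X_j]-\E[\xi|X_{j-1}].$$
As just seen, these are martingale differences for $(\F_j)$. Stein's inequality \cite[Chapter IV]{S} states that $(d_j)_j\mapsto(\E[d_j|\mathscr H_j])_j$ is bounded on $L^q(\P;\ell^2)$ for any monotone sequence of $\sigma$-fields $\mathscr H_j$, with a bound depending only on $q$. We apply it to $\mathscr H_j=\G_{j-1}$ and use Burkholder's inequalities before and after:
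$$\E\big|\Pi\xi-\E[\xi|X_1]\big|^q\lesssim\E\Big(\sum_j|\E[d_j|\G_{j-1}]|^2\Big)^{\ff q2}\lesssim\E\Big(\sum_jd_j^2\Big)^{\ff q2}\lesssim\E|\xi|^q.$$
In general, the $q$-th power of a Euclidean seminorm has the form $|z|^q=\int|\langle z,a\rangle|^q\gamma(\d a)$ for a centered Gaussian measure $\gamma$. It remains to integrate the scalar estimate for $\langle\xi,a\rangle$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

The upper bounds follow from \eqref{up}, since \eqref{dbl} implies $R_r\rho(x,\cdot)^p(x)\le cr^p$. The lower bounds are proved in six steps. In (a)--(e) time is discrete, $t=n$, and
$$W:=\W_p(\mu_n,\mu),\qquad w:=\E[W^p]<\infty.$$
The constants implicit in $\lesssim$ depend only on $p$ and $\kappa$, and in (e) also on the constant in \eqref{dbl}.

\medskip
{\bf (a)} \emph{The kernel.} Choose an optimal coupling of $\mu_n$ and $\mu$ measurably, see \cite[Corollary 5.22]{V}. Let $\pi_k$ be the conditional law of its second coordinate, given that the first one equals $X_k$. The $\pi_k$ are $\F_n$-measurable random probability measures with
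\begin{equation}\label{pi}\ff1n\sum_{k=1}^n\pi_k=\mu,\qquad\ff1n\sum_{k=1}^n\pi_k\big(\rho(X_k,\cdot)^p\big)=W^p.\end{equation}
Define
$$K_k(x,\cdot):=\E[\pi_k|X_k=x],\qquad K:=\ff1n\sum_{k=1}^nK_k,$$
taking versions with $K_k(x,\cdot)\le n\mu$ for all $x$. Each $X_k$ has law $\mu$, so \eqref{pi} implies
\begin{equation}\label{Kc}\mu K=\mu,\qquad\cost_p(K)=w.\end{equation}

{\bf (b)} \emph{Test functions.} Call a random function $u=\sum_{i=1}^N\xi_if_i$ \emph{admissible} if the $f_i$ are those in \eqref{cnt}, the $\xi_i$ are bounded and $\F_n$-measurable, and $\E\mu(|\nn u|^q)\le1$. For any $\F_n$-measurable random probability measure $\nu$,
\begin{equation}\label{dual}\big(\E\|\nu-\mu\|_{-1,p}^p\big)^{1/p}\le\sup_{u\text{ admissible}}\E[\nu(u)-\mu(u)].\end{equation}
Indeed, let $Z:=\max_{i\le N}(\nu-\mu)(f_i)\ge0$ be attained at $i^*$. If $\E Z^p>0$, then $u=Z^{p-1}f_{i^*}/(\E Z^p)^{1/q}$ is admissible and gives the value $(\E Z^p)^{1/p}$. Let $N\to\infty$.

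Fix an admissible $u$, and put $v:=\sum_i(\Pi\xi_i)f_i$. Conditional expectations of random functions are taken coefficientwise. Apply Lemma \ref{L3} to the seminorm given by the matrix $(\Gamma(f_i,f_j)(y))_{i,j}$, and integrate in $y$. This gives $\E\mu(|\nn v|^q)\le c_q$.

We claim that $v$ has a Haj\l asz gradient of the form $g=\sum_l1_{\Omega_l}g_l$, for a finite $\F_n$-measurable partition $(\Omega_l)$ and deterministic functions $g_l$, such that
\begin{equation}\label{g}\E\mu(g^q)\lesssim1.\end{equation}
To see this, approximate the coefficients of $v$ uniformly within $\vv$ by finitely valued ones, and apply $(A_1)$ to each of the finitely many resulting functions. Then add $\vv$ times the sum of Haj\l asz gradients of $f_1,\dots,f_N$, and take $\vv$ small.

For any $\sigma$-field $\mathscr H$, $\E[g|\mathscr H]$ is a.s. a Haj\l asz gradient of $\E[v|\mathscr H]$. Let
$$g^*:=\max_{1\le k\le n}\E[g|\F_k]+\max_{1\le k\le n}\E[g|\G_k]\ \ge g.$$
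Doob's inequality at each point of $M$, together with \eqref{g}, gives $\E\mu((g^*)^q)\lesssim1$.

\medskip
{\bf (c)} \emph{The main estimate.} We prove that
\begin{equation}\label{I}I:=\E\Big[\ff1n\sum_{k=1}^nK_ku(X_k)-\mu(u)\Big]\lesssim w^{1/p}.\end{equation}
By the definition of $K_k$ and the first identity in \eqref{split},
$$\E[K_ku(X_k)]=\E\big[\pi_k(\E[u|X_k])\big]=\E\big[\pi_k(\E[v|X_k])\big].$$
By \eqref{pi}, $\E\mu(u)=\E\mu(v)=\ff1n\sum_k\E[\pi_k(v)]$. Put
$$h_k:=\E[v|\F_k]-v,\qquad h_k':=\E[v|\G_k]-v.$$
The second identity in \eqref{split} says that $\E[v|X_k]-v=h_k+h_k'$. Hence
\begin{equation}\label{I2}I=\ff1n\sum_{k=1}^n\E[\pi_k(h_k)]+\ff1n\sum_{k=1}^n\E[\pi_k(h_k')].\end{equation}

Let $\sigma_k$ be given by Lemma \ref{L2} for $(X_1,\dots,X_n)$. Since $\sigma_k$ is $\F_k$-measurable and $\E[h_k|\F_k]=0$, we have $\E[\sigma_k(h_k)]=0$. Consider the random probability measure $\Lambda:=\ff1n\sum_k\pi_k\times\sigma_k$ on $M\times M$. Its first marginal is $\mu$, and its second marginal is at most $4^p\mu$. The triangle inequality through $X_k$ gives $\|\rho\|_{L^p(\Lambda)}\le W+2W$. Since $2g^*$ is a Haj\l asz gradient of every $h_k$, H\"older's inequality yields
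\begin{align*}
\ff1n\sum_{k=1}^n\E[\pi_k(h_k)]&=\ff1n\sum_{k=1}^n\E\iint\big(h_k(y)-h_k(z)\big)\pi_k(\d y)\sigma_k(\d z)\\
&\le2\,\E\iint\rho(y,z)\big(g^*(y)+g^*(z)\big)\Lambda(\d y,\d z)\\
&\le6(1+4^{p/q})\,\E\big[W\|g^*\|_{L^q(\mu)}\big]\lesssim w^{1/p}.
\end{align*}

For the second sum in \eqref{I2}, apply Lemma \ref{L2} to $(X_n,\dots,X_1)$. The measure attached to $X_k$ is now $\G_k$-measurable, and $\E[h_k'|\G_k]=0$. The same computation applies, and \eqref{I} follows.

\medskip
{\bf (d)} \emph{Removing the dependence of the kernel on time.} Let
$$U_j(x,y):=\E[v(y)|X_j=x]=\E[u(y)|X_j=x],\qquad\gamma_j(x,y):=\E[g(y)|X_j=x].$$
For $\mu$-a.e. $x$, $\gamma_j(x,\cdot)$ is a Haj\l asz gradient of $U_j(x,\cdot)$. By the Markov property,
$$\gamma_j(X_j,y)=\E\big[\E[g(y)|\F_j]\,\big|\,\G_j\big]\le\E\Big[\max_k\E[g(y)|\F_k]\,\Big|\,\G_j\Big].$$
Two applications of Doob's inequality give $\E\max_j\gamma_j(X_j,y)^q\lesssim\E[g(y)^q]$.

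For $0\le m<n$, let $k\oplus m\in\{1,\dots,n\}$ denote $k+m$ modulo $n$. By stationarity, $(X_1,\dots,X_{n-m})$ has the law of $(X_{1+m},\dots,X_n)$, and $(X_{n-m+1},\dots,X_n)$ has the law of $(X_1,\dots,X_m)$. Hence
$$\E\max_k\gamma_{k\oplus m}(X_k,y)^q\le2\,\E\max_j\gamma_j(X_j,y)^q\lesssim\E[g(y)^q].$$
Using \eqref{pi} we obtain, for each $m$,
\begin{equation}\label{C1}\begin{split}
\ff1n\sum_{k=1}^n\iint\gamma_{k\oplus m}(x,y)^qK_k(x,\d y)\mu(\d x)
&=\E\,\ff1n\sum_{k=1}^n\pi_k\big(\gamma_{k\oplus m}(X_k,\cdot)^q\big)\\
&\le\E\,\mu\Big(\max_k\gamma_{k\oplus m}(X_k,\cdot)^q\Big)\lesssim\E\mu(g^q).
\end{split}\end{equation}
Averaging over $m$ gives
\begin{equation}\label{C2}\ff1n\sum_{j=1}^n\iint\gamma_j(x,y)^qK(x,\d y)\mu(\d x)\lesssim\E\mu(g^q).\end{equation}
The derivation of \eqref{C2} applies to any nonnegative $\F_n$-measurable random function $g$.

Now condition on $X_j$ in the $j$-th summand:
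\begin{align*}
&\E[(\mu_nK)(u)-\mu(u)]-I=\ff1n\sum_{j=1}^n\iiint\big(U_j(x,y)-U_j(x,z)\big)K(x,\d y)K_j(x,\d z)\mu(\d x)\\
&\le\ff1n\sum_{j=1}^n\iiint\big(\rho(x,y)+\rho(x,z)\big)\big(\gamma_j(x,y)+\gamma_j(x,z)\big)K(x,\d y)K_j(x,\d z)\mu(\d x)\lesssim w^{1/p}.
\end{align*}
The last step uses H\"older's inequality, \eqref{Kc}, \eqref{g}, \eqref{C2}, and \eqref{C1} with $m=0$. Together with \eqref{I}, this proves
\begin{equation}\label{fin}\E[(\mu_nK)(u)-\mu(u)]\lesssim w^{1/p}.\end{equation}
By \eqref{dual} and \eqref{Kc}, $\Xi_p(\mu_n)\lesssim w$. This is Theorem \ref{T1} in discrete time.

\medskip
{\bf (e)} \emph{Doubling spaces.} Assume \eqref{dbl}, and let $\mathcal M$ be the centered Hardy--Littlewood maximal operator, which is bounded on $L^q(\mu)$. For $\vv>0$ put
$$r(x):=\Big(\vv+\int\rho(x,y)^pK(x,\d y)\Big)^{1/p},\qquad\text{so that}\quad\mu(r^p)=w+\vv.$$
Splitting into dyadic annuli around $x$, we see from \eqref{dbl} that for any $h\ge0$,
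$$\int\big(r(x)+\rho(x,z)\big)h(z)R_{r(x)}(x,\d z)\lesssim r(x)\,\mathcal Mh(y)\qquad\text{if }\rho(x,y)\le2r(x).$$
By Chebyshev's inequality, such $y$ carry at least half of the mass of $K(x,\cdot)$. So $\mathcal Mh(y)$ may be replaced by $K(\mathcal Mh)(x)$. If $h$ is a Haj\l asz gradient of $f$, it follows that
\begin{align*}
|R_{r(x)}f(x)-Kf(x)|&\le\iint\big(\rho(x,y)+\rho(x,z)\big)\big(h(y)+h(z)\big)K(x,\d y)R_{r(x)}(x,\d z)\\
&\lesssim\int\big(\rho(x,y)+r(x)\big)(h+\mathcal Mh)(y)\,K(x,\d y).
\end{align*}
Take $f=U_j(x,\cdot)$ and $h=\gamma_j(x,\cdot)$, and note that $h+\mathcal Mh\le\E[g+\mathcal Mg|X_j=x]$. Integrate in $x$, average over $j$, and use H\"older's inequality and \eqref{C2} for $g+\mathcal Mg$. This gives
$$\E\big[(\mu_nR_{r(\cdot)})(u)-(\mu_nK)(u)\big]\lesssim(w+\vv)^{1/p}.$$
With \eqref{fin} and \eqref{dual} we get $\E\|\mu_nR_{r(\cdot)}-\mu\|_{-1,p}^p\lesssim w+\vv$. As $\vv$ is arbitrary, Theorem \ref{T2} holds in discrete time.

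\medskip
{\bf (f)} \emph{Continuous time.} For $\theta\in[0,1)$ let $\nu_{n,\theta}:=\ff1n\sum_{k=1}^n\delta_{X_{(k-1+\theta)t/n}}$. This is the empirical measure of a stationary Markov chain whose law does not depend on $\theta$, and $\mu_t=\int_0^1\nu_{n,\theta}\,\d\theta$. By convexity,
$$\E\|\mu_tK-\mu\|_{-1,p}^p\le\E\|\nu_{n,0}K-\mu\|_{-1,p}^p$$
for every kernel $K$. So by the discrete case, both infima for $\mu_t$ are bounded by a constant times $\E[\W_p(\nu_{n,0},\mu)^p]$, for every $n$. Finally,
$$\E[\W_p(\nu_{n,0},\mu_t)^p]\le\sup_{s\le t/n}\E[\rho(X_0,X_s)^p]\to0\quad\text{as }n\to\infty,$$
by right continuity and uniform integrability. This completes both proofs. \qed

\subsection{An extension}

Stationarity may be dropped if the kernel is allowed to depend on time.

\begin{thm}\label{T3}
Assume $(A_1)$. Let $X_1,\dots,X_n$ be any Markov chain on $M$, possibly time inhomogeneous, whose marginals have finite $p$-th moments. Then, with constants depending only on $p$ and $\kappa$,
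$$\E[\W_p(\mu_n,\mu)^p]\asymp\inf_{K_1,\dots,K_n}\E\bigg[\ff1n\sum_{k=1}^n\int\rho(X_k,y)^pK_k(X_k,\d y)+\Big\|\ff1n\sum_{k=1}^nK_k(X_k,\cdot)-\mu\Big\|_{-1,p}^p\bigg].$$
\end{thm}

\begin{proof}
The upper bound follows from \eqref{Led}. For the lower bound take the kernels $K_k$ of step (a). The first term then has mean $w$ by \eqref{pi}. The second is controlled by \eqref{dual} and \eqref{I}, whose proofs do not use stationarity.
\end{proof}

\section{Comparison of Markov processes}

Theorem \ref{T1} turns a comparison for single test functions into a comparison in Wasserstein distance. For $p\ne2$ we need one more condition on $\mu$, which follows from Riesz transform bounds (Proposition \ref{P}).
\begin{enumerate}
\item[$(A_2)$] \emph{Either $p=2$, or there are a probability measure $m$ and a linear map $A$ from $C_{b,L}$ onto a dense subspace of $L_0^q(m):=\{h\in L^q(m):m(h)=0\}$ such that}
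$$\|Af\|_{L^q(m)}\le\|\nn f\|_{L^q(\mu)}\le\kappa\|Af\|_{L^q(m)}.$$
\end{enumerate}

\begin{thm}\label{T4}
Assume $(A_1)$ and $(A_2)$. Let $\mu_t$ be the empirical measure of a stationary Markov process with marginal law $\mu$. Let $\nu$ be any random probability measure with $\E\nu=\mu$ such that, for some $b\ge1$ and all bounded Borel functions $f$,
\begin{equation}\label{weak}\E|\nu(f)-\mu(f)|^p\le b\,\E|\mu_t(f)-\mu(f)|^p.\end{equation}
Then $\E[\W_p(\nu,\mu)^p]\le c\,b\,\E[\W_p(\mu_t,\mu)^p]$, where $c$ depends only on $p$ and $\kappa$.
\end{thm}

\begin{proof}
(a) Fix $N$, and let $f_1,\dots,f_N$ be as in \eqref{cnt}. We construct finitely many $e_j\in C_{b,L}$ with the following two properties. First, $\|\nn\sum_ja_je_j\|_{L^q(\mu)}\le3\kappa|a|_{\ell^q}$ for all $a$. Second, up to an additive constant, each $f_i$ equals $\sum_ja_je_j$ for some $a$ with $|a|_{\ell^q}\le2$.

For $p=2$, orthonormalize the $f_i$ with respect to $\mu(\Gamma(\cdot,\cdot))$. This suffices because functions with zero gradient are constant by $(A_1)$.

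For $p\ne2$, let $\vv:=1/(2N+1)$. Choose a finite partition $E_1,\dots,E_J$ into sets of positive $m$-measure, such that each $Af_i$ is within $\vv$ in $L^q(m)$ of its conditional expectation given the partition. Put $h_j:=m(E_j)^{-1/q}(1_{E_j}-m(E_j))$, so that $\|\sum_ja_jh_j\|_{L^q(m)}\le2|a|_{\ell^q}$. The conditional expectation of $Af_i$ equals $\sum_ja_{ij}h_j$, where
$$a_{ij}:=m(E_j)^{-1/p}\,m(1_{E_j}Af_i),\qquad\sum_j|a_{ij}|^q\le1.$$
Choose $e_j$ with $\|Ae_j-h_j\|_{L^q(m)}\le\vv/J$ for $j\le J$, and set $e_{J+i}:=f_i-\sum_{j\le J}a_{ij}e_j$ for $i\le N$. Then $\|Ae_{J+i}\|_{L^q(m)}\le2\vv$, and both properties hold.

(b) By the two properties, every $\eta\in\mathscr P(M)$ satisfies
$$\max_{i\le N}|(\eta-\mu)(f_i)|^p\le2^p\sum_j|(\eta-\mu)(e_j)|^p\le(6\kappa)^p\|\eta-\mu\|_{-1,p}^p.$$
Let $\mu K=\mu$. Use the first inequality for $\eta=\nu K$, then \eqref{weak} for $f=Ke_j$, and then the second inequality for $\eta=\mu_tK$. Letting $N\to\infty$ gives
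$$\E\|\nu K-\mu\|_{-1,p}^p\le(6\kappa)^pb\,\E\|\mu_tK-\mu\|_{-1,p}^p.$$
Thus $\Xi_p(\nu)\le(6\kappa)^pb\,\Xi_p(\mu_t)$, and the claim follows from \eqref{up} and Theorem \ref{T1}.
\end{proof}

Now let $X$ and $\tilde X$ be continuous time stationary Markov processes with marginal law $\mu$, and with generators $L$ and $\tilde L$ in $L^2(\mu)$. Write $\EE(f):=-\mu(fLf)$, and use tildes for the objects associated with $\tilde X$. For a symmetric process, the same symbol denotes its closed Dirichlet form.

\begin{cor}\label{C}
Assume $(A_1)$ for $p=2$, and let $b\ge1$. In each of the following two situations,
$$\E[\W_2(\mu_t,\mu)^2]\le c\,b\,\E[\W_2(\tilde\mu_t,\mu)^2],$$
where $c$ depends only on $\kappa$.
\begin{enumerate}
\item[$(1)$] $\tilde X$ is symmetric, $\D(L)\subset\D(\tilde\EE)$, $\tilde\EE\le b\,\EE$ on $\D(L)$, and $t>0$ is arbitrary.
\item[$(2)$] $L$ and $\tilde L$ have a common core on which $\mu(h(L-\tilde L)f)^2\le b\,\tilde\EE(f)\EE(h)$, and $t$ satisfies $\|\tilde P_t-\mu\|_{L^2(\mu)}\le\ff12$.
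\end{enumerate}
\end{cor}

In particular, adding an antisymmetric part to a symmetric generator increases the cost by at most the factor $c$, at any time. Under nonnegative Bakry--\'Emery curvature this factor is universal.

\begin{proof}
By Theorem \ref{T4} it suffices to compare variances, which we do by standard resolvent arguments, cf. \cite{KLO}. Let $\|\cdot\|$ denote $L^2$-norms. For $u\in\D(L)$, the Dynkin martingale $M_t:=u(X_t)-u(X_0)-\int_0^tLu(X_s)\d s$ satisfies $\E M_t^2=2t\EE(u)$. Taking $u=(t^{-1}-L)^{-1}f$, we obtain
\begin{equation}\label{var}
t^2\,\E[\mu_t(f)^2]\le\big(3\|u\|+\sqrt{2t\EE(u)}\big)^2\le11\big(\|u\|^2+t\EE(u)\big)=11\,t\,\mu(fu).
\end{equation}

(1) Let $\mu(f)=0$. By the Cauchy--Schwarz inequality and the assumption,
$$\mu(fu)^2\le\mu\big(f(t^{-1}-\tilde L)^{-1}f\big)\big(t^{-1}\|u\|^2+\tilde\EE(u)\big)\le b\,\mu\big(f(t^{-1}-\tilde L)^{-1}f\big)\,\mu(fu).$$
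Hence $\E[\mu_t(f)^2]\le11b\,\mu(f(1-t\tilde L)^{-1}f)$. On the other hand, the spectral theorem gives
\begin{equation}\label{phi}
\E[\tilde\mu_t(f)^2]=\mu\big(f\varphi(-t\tilde L)f\big),\qquad\ff1{1+a}\le\varphi(a):=\ff{2(a-1+\e^{-a})}{a^2}\le\ff2{1+a}.
\end{equation}
So $\E[\mu_t(f)^2]\le11b\,\E[\tilde\mu_t(f)^2]$.

(2) Let $f=-\tilde Lv$ with $v$ in the core. Such $f$ are dense in $L^2_0(\mu)$, because $\|\tilde P_t-\mu\|<1$. Put $S:=t\|\tilde\mu_t(f)\|$. Since $\E[t\tilde\mu_t(f)|\tilde X_0]=(v-\tilde P_tv)(\tilde X_0)$, we have $\|v-\mu(v)\|\le2S$. The Dynkin martingale for $\tilde X$ then gives $2t\tilde\EE(v)\le25S^2$.

Write $f=-Lv+f'$ with $f':=(L-\tilde L)v$. The assumption implies $\EE(v)\le(2+b)\tilde\EE(v)$, so
$$t\|\mu_t(Lv)\|\le2\|v-\mu(v)\|+\sqrt{2t\EE(v)}\le13\sqrt b\,S.$$
For $u=(t^{-1}-L)^{-1}f'$ we have $\mu(f'u)^2\le b\tilde\EE(v)\EE(u)\le b\tilde\EE(v)\mu(f'u)$. By \eqref{var}, $t^2\E[\mu_t(f')^2]\le11bt\tilde\EE(v)\le144bS^2$. Altogether, $\|\mu_t(f)\|\le25\sqrt b\,\|\tilde\mu_t(f)\|$.
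\end{proof}

\section{Stochastic Hamiltonian systems and other models}

We first collect sufficient conditions for the assumptions. They follow from known results; the argument for (2) and (3) is that of Ambrosio, Bru\`e and Trevisan \cite{ABT}.

\begin{prp}\label{P}
In $(2)$ and $(3)$, $M$ is a complete connected Riemannian manifold without boundary and $\mu(\d x)=\e^{-V(x)}\d x$.
\begin{enumerate}
\item[$(1)$] If $\mu$ is doubling and supports a weak $(1,1)$-Poincar\'e inequality on balls, then $(A_1)$ holds for all $p$.
\item[$(2)$] If $V\in C^\infty$ and ${\rm Ric}+\nn^2V\ge0$, then $(A_1)$ and $(A_2)$ hold for all $p$, with $\kappa$ depending only on $p$.
\item[$(3)$] If $V\in C^2$, ${\rm Ric}+\nn^2V\ge-k$ with $k\ge0$, and $\mu(f^2)-\mu(f)^2\le C\mu(|\nn f|^2)$ on $C_{b,L}$, then $(A_1)$ holds for $p=2$, with $\kappa$ depending only on $kC$.
\item[$(4)$] $(A_1)$ and $(A_2)$ persist when $\mu$ is multiplied by a density bounded away from $0$ and $\infty$.
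\end{enumerate}
\end{prp}

\begin{proof}
Assertion (4) is immediate. In case (1), a constant multiple of $\mathcal M|\nn f|$, set to be infinite on a null set, is a Haj\l asz gradient of $f$, see \cite[Theorem 3.2]{HK}.

For (2) and (3), let $\hat L:=\Delta-\nn V\cdot\nn$ and $\hat P_s:=\e^{s\hat L}$, and take $k=0$ in case (2). We have
\begin{equation}\label{Riesz}\|(-\hat L)^{1/2}f\|_{L^q(\mu)}\asymp\|\nn f\|_{L^q(\mu)}.\end{equation}
This is an equality for $q=2$. In case (2) it is Bakry's theorem \cite{B}, with constants depending only on $q$. Since $C_0^\infty(M)$ is a core for $\hat L$ in $L^q(\mu)$ and $\hat P_s$ is ergodic, $(-\hat L)^{1/2}C_{b,L}$ is dense in $L_0^q(\mu)$. So in case (2), $(A_2)$ holds with $A$ a multiple of $(-\hat L)^{1/2}$.

To prove $(A_1)$, let $\alpha:=(1+q)/2$ and
$$g_1:=\sup_{s>0}|\hat P_s(-\hat L)^{1/2}f|,\qquad g_2:=\sup_{s>0}(\hat P_s|\nn f|^\alpha)^{1/\alpha},\qquad g_3:=\sqrt k\,|f-\mu(f)|.$$
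By the maximal inequality for symmetric Markov semigroups \cite{S}, \eqref{Riesz} and the Poincar\'e inequality, each has $L^q(\mu)$-norm at most a constant times $\|\nn f\|_{L^q(\mu)}$.

By \cite[Proposition 2.3]{ABT}, $|\hat P_sf-f|\le4\sqrt{s/\pi}\,g_1$ outside a null set, for all $s>0$. Let $s:=\rho(x,y)^2$, and suppose first that $ks\le1$. For $z$ on a minimal geodesic from $x$ to $y$, the Bakry--\'Emery gradient estimate and Wang's Harnack inequality \cite{W97} give
$$|\nn\hat P_sf|(z)\le\e^{ks}\hat P_s|\nn f|(z)\le c(\alpha)\big(\hat P_s|\nn f|^\alpha(x)\big)^{1/\alpha}\le c(\alpha)g_2(x).$$
Thus $|f(x)-f(y)|\le c\rho(x,y)(g_1(x)+g_1(y)+g_2(x))$ for $x,y$ outside the null set. If $ks>1$, then $|f(x)-f(y)|\le\rho(x,y)(g_3(x)+g_3(y))$. This proves $(A_1)$.
\end{proof}

\paragraph{Example 4.1.} The two-sided estimates apply to the four classes of models in \cite{W}, and to all their subordinations.
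\begin{enumerate}
\item[(1)] Let $\mu_V(\d x)=\e^{-V(x)}\d x$ be a probability measure on $\R^d$. For stochastic Hamiltonian systems, spherical velocity Langevin processes and stable like processes on $\R^d$, the invariant measure is $\mu_V$, or its product with a Gaussian measure or with the uniform measure on a sphere. Suppose, as in \cite{W}, that $\nn^2V$ is bounded below and $\mu_V$ satisfies a Poincar\'e inequality. Then Theorems \ref{T1} and \ref{T4} hold for $p=2$. They hold for all $p$ if $V$ is a bounded perturbation of a smooth convex function, as in \cite[Example 2.1]{W}.
\item[(2)] For Wright--Fisher type diffusions, $\mu$ is a Dirichlet distribution with parameters at least $1$. Its density is a power of a concave function on a simplex, so it satisfies $CD(0,N)$ for some finite $N$. It is therefore doubling and supports a weak $(1,1)$-Poincar\'e inequality \cite{R}. Theorems \ref{T1} and \ref{T2} hold for all $p$.
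\item[(3)] Proposition \ref{P}(1) also applies to stable like processes on bounded connected smooth domains, with the same conclusion.
\end{enumerate}

The second part of Corollary \ref{C} compares degenerate processes, for which the Dirichlet form alone gives no information on convergence.

\paragraph{Example 4.2.} Let $V\in C^\infty(\R^d)$ have Hessian bounded below, with $\|\nn^2V\|\le C(1+|\nn V|)$, and let $\mu_V$ satisfy a Poincar\'e inequality. For $\gamma>0$ let $\mu_{t,\gamma}$ be the empirical measure of the stationary solution of
$$\begin{cases}\d X_t^{(1)}=X_t^{(2)}\d t,\\
\d X_t^{(2)}=\sqrt{2\gamma}\,\d W_t-\big\{\nn V(X_t^{(1)})+\gamma X_t^{(2)}\big\}\d t,\end{cases}$$
whose invariant measure $\mu$ is the product of $\mu_V$ and the standard Gaussian measure. Then the convergence rate does not depend on the friction: for any $\gamma,\gamma'>0$,
$$\E[\W_2(\mu_{t,\gamma},\mu)^2]\asymp\E[\W_2(\mu_{t,\gamma'},\mu)^2]\quad\text{as }t\to\infty.$$

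\begin{proof}
The space $C_0^\infty(\R^{2d})$ is a core for each generator $L_\gamma$ \cite[Section 5.2]{HN}, and each semigroup converges exponentially in $L^2(\mu)$ \cite{DMS}. On the core,
$$\EE_\gamma(f)=\gamma\mu(|\nn^{(2)}f|^2),\qquad\mu\big(h(L_\gamma-L_{\gamma'})f\big)=(\gamma'-\gamma)\,\mu\big(\langle\nn^{(2)}f,\nn^{(2)}h\rangle\big),$$
where $\nn^{(2)}$ is the gradient in the velocity variable. So Corollary \ref{C}(2) applies in both directions.
\end{proof}

\section{Subordinate stable like processes on the torus}

Let $M=\T^d=(\R/2\pi\mathbb Z)^d$, and let $\mu$ be the uniform measure. Let $\psi\ge0$ be the characteristic exponent of a symmetric L\'evy process on $\T^d$, whose Dirichlet form is $\EE_\psi(f)=\sum_{z\in\mathbb Z^d}\psi(z)|\hat f(z)|^2$. For translation invariant models, Fourier upper bounds are standard, cf. \cite{BL}. The following result requires no invariance or regularity of the process, and no growth condition on $\psi$ or $B$.

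\begin{thm}\label{T5}
Let $X$ be a stationary $\mu$-symmetric Markov process whose Dirichlet form has the same domain as $\EE_\psi$ and satisfies $b^{-1}\EE_\psi\le\EE\le b\,\EE_\psi$. Then for every Bernstein function $B$ with $B(0)=0$ and every $t>0$,
$$\E[\W_2(\mu_t^B,\mu)^2]\asymp\inf_{N>0}\Big\{\ff1{N^2}+\sum_{0<|z|\le N}\ff1{|z|^2\,(1+tB(\psi(z)))}\Big\},$$
with constants depending only on $d$ and $b$.
\end{thm}

\begin{proof}
(a) Write $B(a)=b_0a+\int_0^\infty(1-\e^{-sa})m(\d s)$. We have $1-\e^{-a}\asymp a/(1+a)$, and
$$\mu\big(f(-sL)(1-sL)^{-1}f\big)=\inf_h\big\{\mu((f-h)^2)+s\EE(h)\big\}.$$
Hence the Dirichlet form of $X^B$ is comparable with $\EE_{B\circ\psi}$. By Corollary \ref{C}(1), we may assume that $X^B$ is the L\'evy process with exponent $B\circ\psi$. Then \eqref{phi} gives $\E|\widehat{\mu_t^B}(z)|^2\asymp(1+tB(\psi(z)))^{-1}$.

(b) By Theorem \ref{T1}, it remains to show that every random probability measure $\nu$ with translation invariant law satisfies
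\begin{equation}\label{tor}\Xi_2(\nu)\asymp\inf_{N>0}\Big\{N^{-2}+\sum_{0<|z|\le N}|z|^{-2}\,\E|\hat\nu(z)|^2\Big\}.\end{equation}
The functional in \eqref{Xi} is convex and translation invariant in $K$. Averaging over translations, we may assume that $K$ is convolution with a probability measure $\eta$. The functional then equals
$$\cost_2(K)+\sum_{z\ne0}|z|^{-2}|\hat\eta(z)|^2\,\E|\hat\nu(z)|^2.$$
For $|z|\le\cost_2(K)^{-1/2}$ we have ${\rm Re}\,\hat\eta(z)\ge1-\ff12|z|^2\cost_2(K)\ge\ff12$, which gives the lower bound. For the upper bound take a product of Jackson kernels, with $\hat\eta$ supported in $\{|z|\le N\}$ and $\cost_2(K)\le c(d)N^{-2}$.
\end{proof}

\paragraph{Example 5.1.} Let $\EE(f)=\iint(f(x)-f(y))^2J(x,y)\,\d x\,\d y$, where $J$ is symmetric, measurable and comparable with $\rho^{-d-\alpha}$ for some $\alpha\in(0,2)$. For $\alpha=2$, let instead $\EE(f)=\mu(\langle a\nn f,\nn f\rangle)$ with $a$ symmetric, measurable, bounded and uniformly elliptic. Theorem \ref{T5} applies with $\psi(z)=|z|^\alpha$. For $B(r)=r^\beta$, $\beta\in(0,1]$, and $t\ge2$, it gives
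$$\E[\W_2(\mu_t^B,\mu)^2]\asymp\begin{cases}t^{-1},&d<2+\alpha\beta,\\ t^{-1}\log t,&d=2+\alpha\beta,\\ t^{-2/(d-\alpha\beta)},&d>2+\alpha\beta.\end{cases}$$
In the critical case, the corresponding upper bounds on domains in \cite[Section 6.1]{W} contain the second or third power of $\log t$. For $B(r)=\log(1+r)$ and large $t$, the order is $t^{-1}\log\log t$ if $d=2$, and $(t\log t)^{-2/d}$ if $d\ge3$.

\paragraph{Remark 5.1.} In (1) and (2), $M=\T^d$ with $d\ge3$, $\vv$ is small, and $n$ is large depending on $\vv$.

(1) \emph{The Markov property cannot be dropped.} Let $Y_k$ be independent and uniform. According to one independent coin, put $X_k=Y_1$ for all $k$ with probability $\vv$, and $X_k=Y_k$ for all $k$ otherwise. This sequence is stationary, and $\E[\W_2(\mu_n,\mu)^2]\lesssim\vv$. But $\E|\hat\mu_n(z)|^2\ge\vv$, so \eqref{tor} gives $\Xi_2(\mu_n)\gtrsim\vv^{2/d}$.

(2) \emph{A constant regularization time is not enough.} Let $\mu(S)=\vv$. Let the chain stay at its initial point if that lies in $S$, and otherwise draw independent uniform points of $S^c$. This is a stationary Markov chain with $\E[\W_2(\mu_n,\mu)^2]\lesssim\vv$. Again $\E|\hat\mu_n(z)|^2\ge\vv$, so for $p=2$ the infimum in \eqref{old} is at least of order $\vv^{2/d}$.

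(3) \emph{Theorem \ref{T4} fails on general metric spaces.} Let $M=\{0,1\}$ with the uniform measure, and let the chain switch state with probability $1-\vv$. Let $\nu(\{0\})=(1\pm\sqrt\vv)/2$ with equal probabilities. Then $\nu$ and $\mu_2$ have the same covariance, while $\E[\W_2(\nu,\mu)^2]=\sqrt\vv/2$ and $\E[\W_2(\mu_2,\mu)^2]=\vv/2$.

\end{document}
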